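\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of Steady-State Multiplicity\\ in the Aiyagari Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Walsh2026} proved that the canonical \citet{Aiyagari1994} economy can have at least three steady states. I give a shorter proof, for the same parameters, that can be checked by hand. Its main step is a closed-form bound on capital supply, read off the Euler equation of the agent who saves the most. The argument also recovers Walsh's steady state near the capital share times the depreciation rate, covers any finite number of income states, and produces multiplicity at every level of risk aversion above one.
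\end{abstract}

\section{Introduction}\label{sec:intro}

Much of heterogeneous-agent macroeconomics is built on the economy of \citet{Aiyagari1994}, where workers who cannot borrow insure against income shocks by holding the capital that firms rent. A steady state always exists \citep{Acikgoz2018}. Computations by \citet{Acikgoz2018} and \citet{WalshYoung2024} indicated that there can be several, and \citet{Walsh2026} recently gave the first proof, exhibiting an economy with two income states and at least three steady states. He also proved that, under a parameter restriction, a low enough worst-case income puts a steady-state rental rate close to $\alpha\delta$, the capital share times the depreciation rate.

This paper gives a simpler proof of both results. Like Walsh, I show that the excess supply of capital is negative, positive, negative, and positive at four increasing rental rates. The third sign is the difficult one, because it needs an upper bound on saving that survives when the worst income is nearly zero. Walsh obtains it by finding a four-coefficient affine subsolution of the \citet{Coleman1990} operator, reducing the subsolution inequality to endpoint conditions, aggregating through a matrix inverse, and evaluating the results numerically.

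I replace that construction with one observation. In the stationary distribution, the agent who saves the most starts tomorrow with at least as much capital as today and saves no more than today. Her consumption can therefore fall only if her income falls. If income drops are rare, her Euler equation forces her saving to be small, and this caps everyone's saving. The result is an explicit bound with no coefficients to choose (Proposition \ref{prop:UB}). In Walsh's example, checking it amounts to $0.21<0.6^3$ and $21/79<0.27$.

For the second sign I keep Walsh's idea of following the Euler inequality through a long spell of the worst income. I use it to bound consumption. A single accounting identity then gives the first two signs and the steady state near $\alpha\delta$, whose location was first noticed by \citet{WalshYoung2024}.

Because both bounds are explicit, they give a sufficient condition for multiplicity in terms of primitives (Theorem \ref{thm:mult}). In their random search, \citet{WalshYoung2024} encountered no multiplicity with risk aversion below about $1.49$ or depreciation below about $0.19$. Corollary \ref{cor:any} shows that neither number is a theoretical limit.

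Two older ideas enter the upper bound. The use of the Euler equation to show that wealth is bounded goes back to \citet{SchechtmanEscudero1977} and \citet{Huggett1993}. I also need a linear lower bound on consumption, which is known \citep[see][Proposition 2.6]{MaStachurskiToda2020} and which I rederive in a few lines. On the wider question, \citet{Light2020} proves uniqueness for risk aversion at most one, \citet{Toda2017} constructs multiple equilibria in Huggett economies with CARA utility, and \citet{TodaWalsh2024} survey the field.

Section \ref{sec:model} sets out the model and the three standard facts that I cite, all of which Walsh's proof also uses. Sections \ref{sec:LB} and \ref{sec:UB} give the two bounds, Section \ref{sec:mult} combines them, and Section \ref{sec:conclusion} concludes. Proofs not given in the text are in Appendix \ref{app:proofs}.

\section{Model}\label{sec:model}

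Each of a unit mass of agents has a labor endowment $e_t$ that follows a Markov chain on a set $\mathcal E$ of $S\geq2$ positive numbers. The smallest is $\varepsilon$ and the largest is $H$. The transition matrix $P$ is irreducible with $P(\varepsilon,\varepsilon)>0$, and $L$ is the stationary mean of $e_t$. Define
\[
\pi=1-P(\varepsilon,\varepsilon),\qquad \lambda=\max_{e\in\mathcal E}\sum_{e'<e}P(e,e').
\]
Thus $\pi$ is the chance of escaping the worst state, and $\lambda$ is the largest chance of an income drop. With two states, $\pi=P(\varepsilon,H)$ and $\lambda=P(H,\varepsilon)$, as in \citet{Walsh2026}. Whenever I vary $\varepsilon$, the matrix $P$ and all other parameters stay fixed.

Given a wage $w$ and a rental rate $r$, an agent maximizes $E\sum_{t\geq0}\beta^tc_t^{1-\gamma}/(1-\gamma)$ subject to
\begin{equation}\label{eq:budget}
c_t+a_{t+1}=we_t+Ra_t,\qquad c_t\geq 0,\quad a_{t+1}\geq0.
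\end{equation}
Here $\beta\in(0,1)$, $\gamma>1$, and $\delta\in(0,1]$. The symbol $R$ always means $1+r-\delta$, and $0<r<r_{\max}\equiv1/\beta-1+\delta$.

A competitive firm produces $K^\alpha L^{1-\alpha}$ with $\alpha\in(0,1)$. Its first-order conditions are equivalent to $w=(1-\alpha)(\alpha/r)^{\alpha/(1-\alpha)}$ and $K/w=\alpha L/((1-\alpha)r)$. Scaling the wage, capital, and consumption by a common factor preserves \eqref{eq:budget} and the agent's ranking of plans. I therefore measure capital and consumption in wage units and put $w=1$ in \eqref{eq:budget}.

I take the following facts from \citet{Acikgoz2018}; on the first, see also \citet{LiStachurski2014}. They hold in every economy of this class, whether or not its steady state is unique.
\begin{enumerate}
\item[(F1)] Optimal consumption $c(a,e)$ is continuous and strictly positive. With saving denoted by $g(a,e)=Ra+e-c(a,e)$, and $E_e$ the expectation over $e'\sim P(e,\cdot)$,
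\begin{equation}\label{eq:euler}
c(a,e)^{-\gamma}\geq\beta R\,E_e\left[c(g(a,e),e')^{-\gamma}\right],\quad\text{with equality if } g(a,e)>0.
\end{equation}
\item[(F2)] The state $(a,e)$ has a unique stationary distribution $\Omega$. Capital supply $A(r)=\int g\,d\Omega=\int a\,d\Omega$ is finite and continuous on $(0,r_{\max})$.
\item[(F3)] $A(r)\to\infty$ as $r\uparrow r_{\max}$.
\end{enumerate}
Steady states correspond to the zeros of the continuous excess supply function
\[
Z(r)=A(r)-\frac{\alpha L}{(1-\alpha)r},
\]
which is positive near $r_{\max}$ by (F3).

All the estimates below concern $R<1$, that is, $r<\delta$. They take place on the support $X$ of $\Omega$, which has two routine properties.

\begin{lem}\label{lem:support}
Let $R<1$. Then $a\leq H/(1-R)$ on $X$, so $X$ is compact. If $(a,e)\in X$ and $P(e,e')>0$, then $(g(a,e),e')\in X$.
\end{lem}

\section{Lower Bound and the Steady State Near \texorpdfstring{$\alpha\delta$}{alpha delta}}\label{sec:LB}

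Let $C(r)=\int c\,d\Omega>0$ be aggregate consumption. Averaging \eqref{eq:budget} gives $(\delta-r)A(r)=L-C(r)$, and hence
\begin{equation}\label{eq:identity}
(\delta-r)Z(r)=\frac{r-\alpha\delta}{(1-\alpha)r}\,L-C(r).
\end{equation}
So $Z(\alpha\delta)<0$ in every economy, and $Z(r)>0$ at any $r\in(\alpha\delta,\delta)$ where consumption is small enough. A lower bound on supply is therefore an upper bound on consumption.

To obtain one, put $q=\min_eP^{S-1}(e,\varepsilon)$. This is positive, since the chain can reach $\varepsilon$ within $S-1$ steps and can stay there. With two states, $q=\min\{\lambda,1-\pi\}$. Fix $R<1$ and $N\geq1$, and start an agent anywhere in $X$ at date $0$. With probability at least $q(1-\pi)^N$, she earns $\varepsilon$ at each of the $N$ dates from $S-1$ to $T=N+S-2$. In that event, \eqref{eq:budget} and Lemma \ref{lem:support} give
\[
c_T\leq R^Na_{S-1}+\varepsilon(1+R+\dots+R^{N-1})\leq\frac{R^NH+\varepsilon}{1-R}.
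\]
Iterating \eqref{eq:euler} gives $c_0^{-\gamma}\geq(\beta R)^TE[c_T^{-\gamma}]$. Keeping only that event in the expectation bounds $c_0$ uniformly on $X$, and so
\begin{equation}\label{eq:LB}
C(r)\leq\frac{R^NH+\varepsilon}{(1-R)\left[q(1-\pi)^N(\beta R)^{N+S-2}\right]^{1/\gamma}}.
\end{equation}

Together, \eqref{eq:identity} and \eqref{eq:LB} yield the next result. Its two-state case contains Theorem 3.2 and Corollary 3.3 of \citet{Walsh2026}.

\begin{thm}\label{thm:low}
Suppose that
\begin{equation}\label{eq:persistent}
1-(1-\alpha)\delta<\left(\beta(1-\pi)\right)^{\frac1{\gamma-1}},
\end{equation}
and let $\iota>0$. There is a rate $r_L$ with $\alpha\delta<r_L<\min\{\alpha\delta+\iota,\delta\}$ such that, for all sufficiently small $\varepsilon>0$, we have $Z(\alpha\delta)<0<Z(r_L)$ and a steady state lies in $(\alpha\delta,r_L)$.
\end{thm}

\section{Upper Bound}\label{sec:UB}

The third sign requires a bound on supply that does not deteriorate as $\varepsilon\downarrow0$. Write $c=c(a,e)$, $a'=g(a,e)$, and $c'=c(a',e')$. Multiplying \eqref{eq:euler} by $(a')^\gamma$ turns it into an equality, whether or not the borrowing constraint binds:
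\begin{equation}\label{eq:ratio}
\left(\frac{a'}{c}\right)^\gamma=\beta R\,E_e\left[\left(\frac{a'}{c'}\right)^\gamma\right].
\end{equation}
The proof of the next proposition uses this equation twice. At the state with the highest ratio of capital to consumption, it bounds that ratio. At the state with the highest saving, where $c'\geq c$ unless income drops, it bounds saving.

\begin{prop}\label{prop:UB}
If $\beta^{1/(\gamma-1)}<R<1$, then
\begin{equation}\label{eq:UB}
A(r)\leq\max_Xg\leq\bar A(r)\equiv\frac{H}{R-(\beta R)^{1/\gamma}}\left(\frac{\beta R\lambda}{1-\beta R}\right)^{1/\gamma}.
\end{equation}
\end{prop}

The bound does not involve $\varepsilon$, and it tends to zero with $\lambda$. This explains why supply can fall as the return rises. At low returns, savings decay so quickly during a disaster that the prospect of one, however rare, makes agents save almost everything if $\varepsilon$ is small enough. Once $R$ exceeds $\beta^{1/(\gamma-1)}$, a rare disaster calls for only a small buffer, however severe it is.

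\section{Multiplicity}\label{sec:mult}

Let $L_0<L$ be the value of $L$ when $\varepsilon$ is replaced by zero. Comparing the formula for $\bar A$ with demand at $r=\delta$ gives a criterion in terms of primitives.

\begin{thm}\label{thm:mult}
Suppose that \eqref{eq:persistent} holds and that
\begin{equation}\label{eq:rare}
\frac{H}{1-\beta^{1/\gamma}}\left(\frac{\beta\lambda}{1-\beta}\right)^{1/\gamma}<\frac{\alpha L_0}{(1-\alpha)\delta}.
\end{equation}
Then for all sufficiently small $\varepsilon>0$ the economy has at least three steady states.
\end{thm}

With two states, one can meet the hypotheses by choosing $\pi$, then $\lambda$, and then $\varepsilon$ small.

\begin{cor}\label{cor:any}
Take any $\alpha\in(0,1)$, $\delta\in(0,1]$, and $\gamma>1$, and any $\beta$ with $(1-(1-\alpha)\delta)^{\gamma-1}<\beta<1$. There is a two-state income process for which the economy has at least three steady states.
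\end{cor}

The corollary covers the conventional values $\alpha=0.36$, $\delta=0.08$, $\gamma=3$, and $\beta=0.96$, because $0.9488^2<0.96$. The income process it supplies is extreme, however.

The same two bounds settle the example of \citet{Walsh2026}, which is the case $\varepsilon=10^{-12}$ of the following statement.

\begin{thm}\label{thm:example}
Let $S=2$, $\beta=0.3$, $\gamma=3$, $\delta=0.9$, $\alpha=0.3$, $H=1$, $\lambda=10^{-4}$, $\pi=10^{-3}$, and $0<\varepsilon\leq10^{-12}$. Then each of the intervals $(0.27,0.3)$, $(0.3,0.6)$, and $(0.6,r_{\max})$ contains a steady-state rental rate.
\end{thm}

\begin{proof}
We know that $Z$ is negative at $\alpha\delta=0.27$ and positive near $r_{\max}$. By the intermediate value theorem, it suffices to show $Z(0.3)>0>Z(0.6)$. Note that $L>\pi/(\pi+\lambda)=10/11$.

At $r=0.3$ we have $R=0.4$, and \eqref{eq:identity} says that $Z>0$ if $C<L/7$. Take $N=30$ in \eqref{eq:LB}. Its ingredients satisfy
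\begin{gather*}
R^{30}=1.024^6\times10^{-12}>\tfrac87\,\varepsilon,\qquad
q(1-\pi)^{30}\geq0.97\times10^{-4}>22^{-3},\\
R^{30}/(\beta R)^{10}=(8/15)^{10}<1/533,
\end{gather*}
the last because $(15/8)^5>23.1$. Hence
\[
C(0.3)<\frac{1+7/8}{0.6}\cdot\frac{22}{533}=\frac{275}{2132}<\frac{10}{77}<\frac L7.
\]

At $r=0.6$ we have $R=0.7$ and $\beta R=0.21<0.6^3$, so $R-(\beta R)^{1/3}>0.1$ and Proposition \ref{prop:UB} applies. Also $\beta R\lambda/(1-\beta R)=\frac{21}{79}\times10^{-4}<0.03^3$. Supply is therefore below $0.03/0.1=0.3$, while demand is $5L/7>0.6$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Given the standard continuity and divergence properties of capital supply, Walsh's multiplicity result follows directly from the budget constraint and the Euler equation. A persistent and severe disaster creates excess supply just above $\alpha\delta$. If income drops are also rare, even the largest saver holds little capital just below $\delta$, so there is excess demand there. The argument bounds the number of steady states only from below. It does not address their stability, or Walsh's conjecture that multiplicity requires a negative net return.

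\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:support}}

Draw $(a_0,e_0)$ from $\Omega$. Then $a_t$ has the same distribution as $a_0$, and \eqref{eq:budget} gives $a_t\leq R^ta_0+H/(1-R)$. Letting $t\to\infty$ shows that $a_0\leq H/(1-R)$ almost surely.

Now let $(a,e)\in X$ and $P(e,e')>0$, and let $U$ be an open interval containing $g(a,e)$. By continuity, $g(\cdot,e)$ maps some neighborhood $V$ of $a$ into $U$. Stationarity gives $\Omega(U\times\{e'\})\geq P(e,e')\,\Omega(V\times\{e\})>0$, so $(g(a,e),e')\in X$. \qed

\subsection{Proof of Theorem \ref{thm:low}}

By \eqref{eq:persistent}, we can fix $r_L$ in the stated range, independently of $\varepsilon$, so that its gross return satisfies $R^{\gamma-1}<\beta(1-\pi)$. As $\varepsilon\downarrow0$, the right side of \eqref{eq:LB} tends to
\[
\frac{H}{(1-R)\left[q(\beta R)^{S-2}\right]^{1/\gamma}}\left(\frac{R^{\gamma-1}}{\beta(1-\pi)}\right)^{N/\gamma}.
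\]
Since $N$ is arbitrary, $C(r_L)\to0$. Meanwhile $L$ stays bounded away from zero, so \eqref{eq:identity} gives $Z(\alpha\delta)<0<Z(r_L)$ for all small $\varepsilon$. By continuity, $Z$ has a zero in between. \qed

\subsection{Proof of Proposition \ref{prop:UB}}

Put $\theta=(\beta R)^{1/\gamma}$. The hypothesis says that $\theta<R<1$. By Lemma \ref{lem:support} and (F1), the functions $a/c(a,e)$ and $g(a,e)$ attain their maxima on $X$, and an agent in $X$ stays in $X$.

\medskip
\emph{Step 1: The highest ratio of capital to consumption.}
Consider a state at which $a/c$ attains its maximum $m$ over $X$. Since $a'/c'\leq m$, equation \eqref{eq:ratio} gives $a'/c\leq\theta m$. Dividing the budget inequality $Ra\leq c+a'$ by $c$ gives $Rm\leq1+\theta m$. Thus $m\leq1/(R-\theta)$.

\medskip
\emph{Step 2: The highest saving.}
Now consider a state $(a,e)$ at which $a'=g(a,e)$ attains its maximum over $X$. Capital and saving have the same distribution under $\Omega$, so $a\leq a'$. In particular, $c=Ra+e-a'\leq H$. For any $e'\geq e$ with $P(e,e')>0$, maximality gives $g(a',e')\leq a'$, and therefore
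\[
c'=Ra'+e'-g(a',e')\geq Ra+e-a'=c.
\]
So $a'/c'\leq a'/c$ unless income drops. A drop has probability at most $\lambda$, and even then $a'/c'\leq m$. By \eqref{eq:ratio},
\[
\left(\frac{a'}c\right)^\gamma\leq\beta R\left(\frac{a'}c\right)^\gamma+\beta R\lambda m^\gamma,
\qquad\text{that is,}\qquad
a'\leq c\,m\left(\frac{\beta R\lambda}{1-\beta R}\right)^{1/\gamma}.
\]
Since $A(r)\leq a'$, $c\leq H$, and $m\leq1/(R-\theta)$, this proves \eqref{eq:UB}. \qed

\subsection{Proof of Theorem \ref{thm:mult}}

Take $r_L$ from Theorem \ref{thm:low}. Condition \eqref{eq:rare} is the inequality $\bar A(r)<\alpha L_0/((1-\alpha)r)$ evaluated at $r=\delta$. Both sides are continuous there and do not involve $\varepsilon$. So the inequality also holds at some $r_H\in(r_L,\delta)$ whose gross return exceeds $\beta^{1/(\gamma-1)}$. Proposition \ref{prop:UB} then gives $Z(r_H)<0$ for every $\varepsilon$. For small $\varepsilon$, it follows that $Z$ is negative at $\alpha\delta$, positive at $r_L$, negative at $r_H$, and positive near $r_{\max}$. Being continuous, it has at least three zeros. \qed

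\subsection{Proof of Corollary \ref{cor:any}}

The assumption on $\beta$ lets us fix $\pi>0$ small enough for \eqref{eq:persistent}. As $\lambda\downarrow0$, the left side of \eqref{eq:rare} tends to zero, while $L_0=\pi H/(\pi+\lambda)$ tends to $H$. So \eqref{eq:rare} holds for small $\lambda>0$, and Theorem \ref{thm:mult} applies. \qed

\end{document}
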